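\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Rounding Fractional Colourings of Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

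\begin{document}

\begin{abstract}
The \emph{fractional chromatic number} $\chi_f(G)$ of a graph $G$ is the limit of $\chi_b(G)/b$, where $\chi_b(G)$ is the number of colours needed to give $b$ colours to every vertex, with no colour shared by adjacent vertices. The standard bounds on the speed of this convergence deteriorate as the number of vertices grows. The assertion that the convergence is uniform over graphs of bounded maximum degree is a special case of a conjecture of Kahn on the chromatic index of hypergraphs.

We prove that the convergence is uniform, and we determine its rate. Every graph of maximum degree $\Delta$ satisfies $\chi_b(G)\le b\chi_f(G)+O(\Delta^3\sqrt b)$, and the same bound holds for list colouring. The order $\sqrt b$ is best possible, even for graphs of maximum degree three. The main tool is a discrepancy theorem in which every vertex of a graph chooses its own signing, and adjacent vertices make almost the same choice.
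\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multicolourings and fractional colourings}
\emph{Fractional colouring} is the linear relaxation of graph colouring. It is often much easier to work with than colouring itself, so it is natural to ask how much is lost on returning to a finite palette. The usual way to measure this loss goes back to Hilton, Rado and Scott~\cite{HRS} and to Stahl~\cite{Stahl}, and uses the following definitions.

\begin{definition}[Multicolourings]
An \emph{$(a:b)$-colouring} of a graph $G$ assigns a $b$-element subset of $\{1,\dots,a\}$ to each vertex, so that adjacent vertices receive disjoint sets. We write $\chi_b(G)$ for the least $a$ for which there is such a colouring. We write $\ch_b(G)$ for the least $a$ such that, whenever each vertex is given a list of $a$ colours, one can choose $b$-element subsets of the lists which are disjoint for adjacent vertices.
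\end{definition}

\begin{definition}[Fractional chromatic number]
The \emph{fractional chromatic number} $\chi_f(G)$ is the least $\rho$ for which there is a random independent set $I$ in $G$ with $\Pr[v\in I]\ge1/\rho$ for every vertex $v$.
\end{definition}

We always have $\ch_b(G)\ge\chi_b(G)\ge b\chi_f(G)$. For every graph there is some $b$ with $\chi_b(G)=b\chi_f(G)$ (see~\cite{SU}), and Alon, Tuza and Voigt~\cite{ATV} proved the same for $\ch_b$. However, the least such $b$ can be exponentially large in the number of vertices~\cite{Fisher}.

For approximate equality there is a standard argument, closely related to work of Lov\'asz~\cite{Lov75}: take the colour classes to be independent copies of $I$, and apply Chernoff's inequality and a union bound. For a graph $G$ on $n\ge2$ vertices this gives
\begin{equation}\label{eq:sampling}
\ch_b(G)\le b\chi_f(G)+O\Bigl(\chi_f(G)\bigl(\sqrt{b\ln n}+\ln n\bigr)\Bigr).
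\end{equation}
In general the dependence on $n$ cannot be dropped. For example, the Kneser graph on the $k$-subsets of a $3k$-set has fractional chromatic number $3$ and chromatic number $k+2$~\cite{Lov78}.

\subsection{Graphs of bounded degree}
These Kneser graphs have very large degrees, and one might hope that the local lemma allows $n$ to be replaced by the maximum degree in \eqref{eq:sampling}. Unfortunately, a random independent set which certifies $\chi_f(G)$ may have strong correlations between distant vertices, so the local lemma does not apply. This leaves the following question.

\begin{question}\label{q:main}
Fix $\Delta\in\mathbb N$ and $\varepsilon>0$. If $b$ is large in terms of $\Delta$ and $\varepsilon$ alone, does every graph $G$ of maximum degree at most $\Delta$ satisfy $\chi_b(G)/b\le\chi_f(G)+\varepsilon$?
\end{question}

We have not seen Question~\ref{q:main} stated separately, but it is a special case of a well-known conjecture of Kahn~\cite{Kahn-list}. For a hypergraph $H$ (in which edges may be repeated), write $\chi'(H)$ and $\chi'_f(H)$ for the chromatic number and the fractional chromatic number of its line graph.

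\begin{conjecture}[Kahn]\label{conj:kahn}
For every $k\in\mathbb N$ and $\varepsilon>0$ there is $K$ such that every hypergraph $H$ with edges of size at most $k$ satisfies $\chi'(H)\le\max\{(1+\varepsilon)\chi'_f(H),K\}$.
\end{conjecture}

(Kahn in fact conjectured this for the list chromatic index.) To see the connection, note that a graph $G$ of bounded degree is the line graph of a hypergraph with edges of bounded size. If we repeat each edge of this hypergraph $b$ times, then $\chi'=\chi_b(G)$ and $\chi_f'=b\chi_f(G)$.

Kahn~\cite{Kahn-multi} proved Conjecture~\ref{conj:kahn} for $k=2$, and for hypergraphs with small codegrees it follows from the Pippenger--Spencer theorem~\cite{PS}. We refer to the survey~\cite{KKKMO} for background, and to~\cite{FHK} for recent related work. The hypergraphs in Question~\ref{q:main} are at the opposite extreme from the Pippenger--Spencer theorem, as their codegrees are comparable to their degrees.

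A related question was asked by Dvo\v r\'ak, Sereni and Volec~\cite{DSV}. Having proved that triangle-free graphs of maximum degree at most three have fractional chromatic number at most $14/5$, they asked whether there is a single $t$ for which all these graphs have a $(14t:5t)$-colouring.

\subsection{Main results}
In this paper we give a positive answer to Question~\ref{q:main}, and we find the order of the error term for every fixed $\Delta\ge3$. (If $\Delta\le2$ then $\chi_b(G)=\lceil b\chi_f(G)\rceil$; see~\cite{Stahl}.)

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following hold for all $b,\Delta\ge1$.
\begin{enumerate}[(1)]
\item Every graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chi_b(G)\le\ch_b(G)\le b\chi_f(G)+C\Delta^3\sqrt b\,.
\]
\item There is a triangle-free graph $G$ of maximum degree three satisfying
\[
\chi_b(G)\ge b\chi_f(G)+c\sqrt b\,.
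\]
\end{enumerate}
\end{theorem}

So, for fixed $\Delta\ge3$, the threshold for $b$ in Question~\ref{q:main} has order $\varepsilon^{-2}$. The proof also allows different vertices to demand different numbers of colours, which gives the following case of Conjecture~\ref{conj:kahn}.

\begin{theorem}\label{thm:hypergraph}
Let $\Delta\ge1$, and let $H$ be a hypergraph in which, after identifying repeated edges, every edge meets at most $\Delta$ others. Then
\[
\chi'(H)\le\chi'_f(H)+O\Bigl(\Delta^{5/2}\sqrt{\chi'_f(H)}\Bigr).
\]
The square root is best possible, even if $\Delta=3$ and all edges have size at most three.
\end{theorem}

Theorem~\ref{thm:main} also turns any fractional colouring theorem for graphs of bounded degree into a theorem about a fixed finite palette, at an arbitrarily small cost. As an illustration, we combine it with a result of Dvo\v r\'ak, Lidick\'y and Postle~\cite{DLP} to answer the question from~\cite{DSV}.

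\begin{corollary}\label{cor:DSV}
There is $t\in\mathbb N$ such that every triangle-free graph of maximum degree at most three has a $(14t:5t)$-colouring.
\end{corollary}

For the upper bound in Theorem~\ref{thm:main}, we start with a very large sample of independent sets and repeatedly halve it, as is common in discrepancy theory (see~\cite{LSV}). If the graph is large, there may be no way to discard half of the sample which suits every vertex. We therefore let each vertex decide for itself which half to keep, and we arrange that adjacent vertices rarely disagree.

These decisions are made by a random walk. As in the work of Beck and Fiala~\cite{BF}, Bansal~\cite{Bansal} and Lovett and Meka~\cite{LM}, the walk is confined to a subspace so as to respect certain constraints. In our walk all vertices receive the \emph{same} noise, but each vertex projects it onto a \emph{different} subspace of bounded codimension. This removes the first-order fluctuations of every quantity that we track. These quantities then behave almost deterministically, so a union bound over the whole graph costs nothing. To measure disagreement we smooth the function $|x-y|$, in the spirit of Yamada and Watanabe~\cite{YW}.

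The lower bound comes from the fact that a space of small dimension cannot contain many almost orthogonal vectors (the Welch bound~\cite{Welch}). To express this with bounded degrees we spread each vector over an expander, as in the degree reduction of Papadimitriou and Yannakakis~\cite{PY}.

\subsection{Further directions}
We emphasise that we treat only a special case of Conjecture~\ref{conj:kahn}. Theorem~\ref{thm:hypergraph} gives its conclusion when $\Delta=o(\chi'_f(H)^{1/5})$, and we make no claim about the conjecture in general. We have also not tried to optimise the dependence on $\Delta$ in our bounds. It would be interesting to determine the worst-case value of $\chi_b(G)-b\chi_f(G)$ as a function of $b$ and $\Delta$ jointly.

Second, our lower bound makes essential use of expanders. One may ask whether the error term is of smaller order for classes with small separators, such as planar graphs of bounded degree.

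\subsection{Notation}
All graphs are finite, and the length of a path is its number of edges. We write $[n]=\{1,\dots,n\}$, and $A\triangle B$ for the symmetric difference of two sets. Implicit constants in the notation $O(\cdot)$ are absolute, while those in $O_N(\cdot)$ may depend on $N$ (and on nothing else). For a process $Z(0),Z(1),\dots$ we write $\dd Z(i)=Z(i+1)-Z(i)$, and $\E_i$ denotes expectation conditional on the first $i$ steps.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects some standard tools. In Section~\ref{sec:walk} we state and prove our discrepancy theorem. In Section~\ref{sec:upper} we deduce the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:hypergraph}, together with Corollary~\ref{cor:DSV}. The lower bounds are proved in Section~\ref{sec:lower}, which can be read independently of Sections~\ref{sec:walk} and~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

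\subsection{Processes with small increments}
We need the following consequence of the Azuma--Hoeffding inequality.

\begin{lemma}\label{lem:azuma}
Let $K,T,\delta>0$, where $T/\delta^2$ is an integer, and let $Z(0),\dots,Z(T/\delta^2)$ be an adapted process with $|\dd Z(i)|\le K\delta^2$ for all $i$. Then, except with probability at most $(T/\delta^2)\exp(-1/(32K^2T\delta^2))$, we have
\[
Z(i)\le Z(0)+\sum_{j<i}\E_j[\dd Z(j)]+\frac12\qquad\text{for all }i\le T/\delta^2.
\]
\end{lemma}
\begin{proof}
The process $Z(i)-\sum_{j<i}\E_j[\dd Z(j)]$ is a martingale with increments bounded by $2K\delta^2$. Apply the Azuma--Hoeffding inequality for each $i$, and take a union bound.
\end{proof}

Note that the failure probability tends to zero as $\delta\to0$, for fixed $K$ and $T$.

\subsection{Independent sets in paths}
Given an independent set $I$, call an edge \emph{empty} if neither of its ends is in $I$. Along a path, membership in $I$ alternates, except across empty edges.

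\begin{definition}[Admissible edges]
Let $v_0v_1\dots v_m$ be a path, and suppose that we have prescribed whether each of $v_0$ and $v_m$ lies in $I$. The path is \emph{frustrated} if this prescription is inconsistent with alternation. In that case the $t$-th edge $v_{t-1}v_t$ is \emph{admissible} if either $v_0\in I$ and $t$ is even, or $v_0\notin I$ and $t$ is odd.
\end{definition}

\begin{fact}\label{fact:path}
If a path is not frustrated, the prescription extends uniquely to an independent set with no empty edge. If it is frustrated, then for each admissible edge there is a unique extension in which that edge is the only empty one.
\end{fact}

\subsection{Expanders and rank}
The next fact is the existence of cubic expanders, in the form of a Poincar\'e inequality (see~\cite{HLW}).

\begin{fact}\label{fact:expander}
There is an absolute constant $\Lambda$ such that, for arbitrarily large $n$, there is a cubic graph $X$ on $[n]$ in which every function $\varphi:[n]\to\R$ satisfies
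\[
\frac1{n^2}\sum_{u,u'\in[n]}(\varphi(u)-\varphi(u'))^2\le\frac{\Lambda}{|E(X)|}\sum_{uu'\in E(X)}(\varphi(u)-\varphi(u'))^2.
\]
\end{fact}

Finally, applying the Cauchy--Schwarz inequality to the nonzero eigenvalues of a matrix gives the following.

\begin{fact}\label{fact:rank}
Every nonzero real symmetric matrix $M$ satisfies $\sum_{i,j}M_{ij}^2\ge(\operatorname{tr}M)^2/\operatorname{rank}M$.
\end{fact}

\section{Balanced signings which almost agree}\label{sec:walk}
This section contains the main ingredient of the upper bound. Each vertex has a few vectors to balance. By the Beck--Fiala argument, it can do so on its own with bounded discrepancy. We show that this can be done at all vertices simultaneously, with little disagreement along every edge.

\begin{theorem}\label{thm:signs}
Let $G$ be a graph of maximum degree at most $\Delta$, let $s,N\in\mathbb N$, and let $r=\Delta+s+1$. For each vertex $v$, let $L_v$ be a set of size at most $N$, and let $f_{v,1},\dots,f_{v,s}\in[-1,1]^{L_v}$. Then there are signings $\sigma_v\in\{-1,1\}^{L_v}$ such that
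\begin{enumerate}[(a)]
\item $|\langle f_{v,j},\sigma_v\rangle|\le2r$ for every vertex $v$ and every $j\in[s]$;
\item for every edge $uv$, at most $125\sqrt{rN}$ elements $c\in L_u\cap L_v$ satisfy $\sigma_u(c)\ne\sigma_v(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N\le r$ then any signings will do, so assume $N>r$. Let $Q=\bigcup_vL_v$, and regard each $\R^{L_v}$ as a coordinate subspace of $\R^Q$. Define
\[
T=2\ln(N/r),\qquad m(t)=N\ee^{-t/2},\qquad\eta(t)=\sqrt{r/m(t)}\,.
\]
For $0\le t\le T$ we have $m(t)\ge r$ and $N^{-1/2}\le\eta(t)\le1$, and $m(T)=r$.

Each vertex $v$ will hold a point $x_v\in(-1,1)^{L_v}$, starting at $x_v=0$. The process has $T/\delta^2$ steps, and after $i$ steps the \emph{time} is $t=i\delta^2$. Here $\delta>0$ is chosen so that $T/\delta^2$ is an integer, and is sufficiently small in terms of $N$ and $G$.

\step{Tracked quantities.}
Let $D(x)=1-x^2$. For a vertex $v$ and an edge $uv$, define
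\[
W_v=\sum_{c\in L_v}\sqrt{D(x_v(c))}\,,\qquad\Psi_{uv}=\sum_{c\in L_u\cap L_v}\psi\bigl(t,x_u(c),x_v(c)\bigr),
\]
where
\[
\psi(t,x,y)=\sqrt{(x-y)^2+\eta(t)^2\bigl(D(x)+D(y)\bigr)^2}\,.
\]
Thus $W_v$ measures how far $x_v$ is from a signing, and $\Psi_{uv}$ is an upper bound on the $\ell_1$-distance between $x_u$ and $x_v$ on $L_u\cap L_v$. Both are smooth functions of the coordinates, as long as these lie in $(-1,1)$.

\step{The walk.}
Given the current points and the current time, consider the following at most $r$ vectors in $\R^{L_v}$:
\begin{itemize}
\item the vectors $f_{v,1},\dots,f_{v,s}$;
\item the gradient of $W_v$ with respect to $x_v$;
\item for each neighbour $u$ of $v$, the gradient of $\Psi_{uv}$ with respect to $x_v$.
\end{itemize}
Multiply the $c$-th coordinate of each of these vectors by $D(x_v(c))$, and let $U_v$ be the span of the results. Let $P_v$ be the orthogonal projection of $\R^Q$ onto the orthogonal complement of $U_v$ in $\R^{L_v}$. Now choose a single uniformly random $\xi\in\{-1,1\}^Q$, independently of previous steps. For every $v$, set $\zeta_v=P_v\xi$ and update
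\[
x_v(c)\longleftarrow x_v(c)+\delta D(x_v(c))\zeta_v(c)\qquad(c\in L_v).
\]
By the choice of $U_v$, the increment of $x_v$ is orthogonal to each of the listed vectors. In particular, $\langle f_{v,j},x_v\rangle=0$ at all times.

We have $|\zeta_v(c)|\le\sqrt N$. Since $D$ is $2$-Lipschitz on $[-1,1]$, for small $\delta$ the value of $D$ stays above $D(x_v(c))/2$ along the segment from $x_v(c)$ to its new value. So all coordinates remain in $(-1,1)$.

For $c\in L_v$, let $\mathbf e_c$ be the corresponding basis vector and let $\ell_v(c)=\|\mathbf e_c-P_v\mathbf e_c\|^2$. Since $\zeta_v(c)=\langle P_v\mathbf e_c,\xi\rangle$, we have
\begin{equation}\label{eq:leverage}
\E_i\bigl[\zeta_v(c)^2\bigr]=1-\ell_v(c),\qquad\sum_{c\in L_v}\ell_v(c)=\dim U_v\le r.
\end{equation}
Similarly, for $c\in L_u\cap L_v$,
\begin{equation}\label{eq:difference}
\E_i\bigl[(\zeta_u(c)-\zeta_v(c))^2\bigr]=\|P_u\mathbf e_c-P_v\mathbf e_c\|^2\le2\ell_u(c)+2\ell_v(c).
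\end{equation}

\step{One-step change at a vertex.}
The second and third derivatives of $\sqrt{D(x)}$ are $-D(x)^{-3/2}$ and $-3xD(x)^{-5/2}$. We expand each term of $W_v$ to second order. The first-order terms sum to zero by construction, so
\[
\dd W_v(i)=-\frac{\delta^2}2\sum_{c\in L_v}\sqrt{D(x_v(c))}\,\zeta_v(c)^2+O_N(\delta^3).
\]
By \eqref{eq:leverage}, it follows that $\E_i[\dd W_v(i)]\le-(\delta^2/2)(W_v-r)+O_N(\delta^3)$. Hence the process $Y_v=\ee^{t/2}(W_v-r)$ satisfies
\begin{equation}\label{eq:Y}
|\dd Y_v(i)|=O_N(\delta^2),\qquad\E_i[\dd Y_v(i)]\le O_N(\delta^3).
\end{equation}

\step{One-step change at an edge.}
Fix an edge $uv$ and an element $c\in L_u\cap L_v$. Abbreviate
\[
x=x_u(c),\quad y=x_v(c),\quad\zeta=\zeta_u(c),\quad\zeta'=\zeta_v(c),\quad\eta=\eta(t),\quad q=D(x)+D(y).
\]
The corresponding term $\psi$ of $\Psi_{uv}$ is the Euclidean norm of $z=(z_1,z_2)=(x-y,\eta q)$. Note that $q/\sqrt N\le z_2\le\psi\le3$. Let
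\[
\alpha=D(x)\zeta-D(y)\zeta',\qquad\beta=-2xD(x)\zeta-2yD(y)\zeta',\qquad\kappa=D(x)^2\zeta^2+D(y)^2\zeta'^2,
\]
each of which is $O_N(q)$. In one step, $x-y$ increases by $\delta\alpha$, the quantity $q$ increases by $\delta\beta-\delta^2\kappa$, and $\eta$ is multiplied by $\ee^{\delta^2/4}$. So $z$ increases by
\[
h=\delta\,(\alpha,\eta\beta)+\delta^2\bigl(0,\eta(q/4-\kappa)\bigr)+O_N(\delta^3q).
\]
In particular $\|h\|=O_N(\delta\|z\|)$, so we may use the expansion
\[
\|z+h\|=\|z\|+\frac{\langle z,h\rangle}{\|z\|}+\frac{(z_1h_2-z_2h_1)^2}{2\|z\|^3}+O\left(\frac{\|h\|^3}{\|z\|^2}\right).
\]
This shows that $\psi$ increases by
\begin{equation}\label{eq:psi}
\delta\cdot\frac{z_1\alpha+z_2\eta\beta}{\psi}+\delta^2R+O_N(\delta^3),\quad\text{where}\quad R=\frac{z_2\eta(q/4-\kappa)}{\psi}+\frac{(z_1\eta\beta-z_2\alpha)^2}{2\psi^3}=O_N(1).
\end{equation}
The first term in \eqref{eq:psi} equals $\delta\bigl(D(x)\zeta\,\partial_x\psi+D(y)\zeta'\,\partial_y\psi\bigr)$. By the choice of $U_u$ and $U_v$, these terms sum to zero over $c\in L_u\cap L_v$.

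Next we bound $\E_i[R]$. Since $\kappa\ge0$ and $z_2\le\psi$, we have
\[
R\le\frac{z_2}4+\frac{z_1^2\eta^2\beta^2+z_2^2\alpha^2}{\psi^3}\,.
\]
By \eqref{eq:leverage} we have $\E_i[\beta^2]\le4q^2$. Also $\alpha=(D(x)-D(y))\zeta+D(y)(\zeta-\zeta')$, where $|D(x)-D(y)|\le2|z_1|$ and $D(y)^2\le q$. So \eqref{eq:difference} gives $\E_i[\alpha^2]\le8z_1^2+4q(\ell_u(c)+\ell_v(c))$. Using the inequalities $z_1^2z_2^2/\psi^3\le z_2$ and $z_2^2/\psi^3\le1/z_2$, we obtain
\[
\E_i[R]\le13\eta q+\frac{4(\ell_u(c)+\ell_v(c))}{\eta}\,.
\]
Finally we sum over $c$. As $D\le\sqrt D$, the values of $q$ sum to at most $W_u+W_v$. Recalling \eqref{eq:leverage}, we conclude that
\begin{equation}\label{eq:Psi}
|\dd\Psi_{uv}(i)|=O_N(\delta^2),\qquad\E_i[\dd\Psi_{uv}(i)]\le\delta^2\left(13\eta\,(W_u+W_v)+\frac{8r}{\eta}\right)+O_N(\delta^3).
\end{equation}

\step{Following the trajectories.}
By \eqref{eq:Y} and \eqref{eq:Psi}, Lemma~\ref{lem:azuma} applies to every $Y_v$ and every $\Psi_{uv}$, with $K=O_N(1)$. If $\delta$ is small enough in terms of $N$ and $G$, then with positive probability its conclusion holds for all of these processes. Fix such an outcome.

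Initially $Y_v\le N-r$, so at all times $Y_v\le N-r+O_N(\delta)+1/2\le N$. That is,
\begin{equation}\label{eq:W}
W_v\le r+m(t)\le2m(t).
\end{equation}
Substituting this into \eqref{eq:Psi} gives
\[
\E_i[\dd\Psi_{uv}(i)]\le60\delta^2\sqrt{rm(t)}+O_N(\delta^3)=60\delta^2\sqrt{rN}\,\ee^{-t/4}+O_N(\delta^3).
\]
Initially $\Psi_{uv}\le2\eta(0)N=2\sqrt{rN}$. Moreover $\sum_{i\ge0}\delta^2\ee^{-i\delta^2/4}\to4$ as $\delta\to0$. So for small $\delta$, at time $T$ we have
\[
\Psi_{uv}\le242\sqrt{rN}+1\le243\sqrt{rN}\,.
\]

\step{Rounding.}
At time $T$, let $\sigma_v(c)$ be the sign of $x_v(c)$, with zero counted as positive. Since $1-|x|\le\sqrt{D(x)}$, it follows from \eqref{eq:W} that $\|\sigma_v-x_v\|_1\le W_v\le2r$. As $\langle f_{v,j},x_v\rangle=0$, this proves (a). For (b), the number of disagreements along $uv$ is
\[
\frac12\sum_{c\in L_u\cap L_v}|\sigma_u(c)-\sigma_v(c)|\le\frac{\Psi_{uv}+4r}2\le125\sqrt{rN}\,.\qedhere
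\]
\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{Repeated halving}
We now use Theorem~\ref{thm:signs} to round an arbitrary random independent set.

\begin{proposition}\label{prop:round}
Let $a,\Delta\ge1$, let $G$ be a graph of maximum degree at most $\Delta$, and let $I$ be a random independent set in $G$. Suppose that each vertex $v$ has a list $A_v$ of $a$ colours. Then there are sets $C_v\subseteq A_v$, disjoint for adjacent vertices, such that every vertex $v$ satisfies
\[
|C_v|\ge a\,\Pr[v\in I]-800\Delta^{3/2}\sqrt a\,.
\]
\end{proposition}

\begin{proof}
For $j\ge0$, a \emph{system of level $j$} consists of an independent set $I_{c,k}$ for each colour $c$ and each $k\in[2^j]$. The \emph{coverage} of a vertex $v$ in such a system is
\[
2^{-j}\bigl|\{(c,k)\in A_v\times[2^j]:v\in I_{c,k}\}\bigr|.
\]
If $j$ is large and the $I_{c,k}$ are independent copies of $I$, then by the law of large numbers, with positive probability every vertex $v$ has coverage at least $a\Pr[v\in I]-1$. Starting from such a system, we descend to level zero.

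\step{Descending by one level.}
Consider a system of level $j+1$. For $k\in[2^j]$, write $I^{+}_{c,k}=I_{c,2k}$ and $I^-_{c,k}=I_{c,2k-1}$. We apply Theorem~\ref{thm:signs} with $s=1$, $r=\Delta+2$, $N=a2^j$, $L_v=A_v\times[2^j]$ and
\[
f_{v,1}(c,k)=\mathbf 1[v\in I^+_{c,k}]-\mathbf 1[v\in I^-_{c,k}].
\]
Say that $v$ \emph{claims} the pair $(c,k)\in L_v$ if $v$ lies in whichever of $I^+_{c,k},I^-_{c,k}$ is indicated by the sign $\sigma_v(c,k)$. Let $I'_{c,k}$ be the set of vertices $v$ which claim $(c,k)$, and which have no neighbour $u$ with $c\in A_u$ and $\sigma_u(c,k)\ne\sigma_v(c,k)$.

Two adjacent vertices of $I'_{c,k}$ would have the same sign at $(c,k)$, so they would both lie in $I^+_{c,k}$ or both lie in $I^-_{c,k}$. This is impossible, so the sets $I'_{c,k}$ form a system of level $j$.

If $v$ had coverage $\gamma$ in the old system, then the number of pairs it claims is
\[
2^j\gamma+\tfrac12\langle f_{v,1},\sigma_v\rangle\ge2^j\gamma-r.
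\]
At most $125\Delta\sqrt{ra2^j}$ of these are lost through disagreements with neighbours. So the coverage of $v$ falls by at most $2^{-j}r+125\Delta\sqrt{ra}\,2^{-j/2}$.

\step{Summing the losses.}
Since $r\le3\Delta$, the total loss over all levels, including the initial loss of $1$, is at most
\[
1+2r+\frac{125\Delta\sqrt{ra}}{1-2^{-1/2}}\le800\Delta^{3/2}\sqrt a\,.
\]
In the final system of level zero, take $C_v=\{c\in A_v:v\in I_{c,1}\}$.
\end{proof}

\subsection{Deducing the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Greedy colouring gives $\ch_b(G)\le(\Delta+1)b$, which is $O(\Delta^3\sqrt b)$ if $b\le10^7\Delta^4$. So assume $b>10^7\Delta^4$. Let $\rho=\chi_f(G)\le2\Delta$, and let $I$ be a random independent set containing each vertex with probability at least $1/\rho$. Put
\[
\theta=1600\Delta^{3/2}\sqrt{\rho b}\,,\qquad a=\lceil\rho(b+\theta)\rceil.
\]
Our assumption on $b$ ensures that $\theta\le b$, and hence $a\le4\rho b$. Given lists of size $a$, Proposition~\ref{prop:round} therefore provides each vertex with at least $a/\rho-\theta\ge b$ colours. So $\ch_b(G)\le a=\rho b+O(\Delta^3\sqrt b)$.
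\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hypergraph}]
We may assume that $H$ has an edge, so $\rho=\chi'_f(H)\ge1$. Let $G$ be the intersection graph of the distinct edges of $H$, and let $w(v)$ be the multiplicity in $H$ of the edge $v$. There is a random matching in $H$ which contains each copy of each edge with probability at least $1/\rho$. A matching contains at most one copy of each edge, so this gives a random independent set $I$ in $G$ with $\Pr[v\in I]\ge w(v)/\rho$ for all $v$.

Apply Proposition~\ref{prop:round}, giving every vertex the list $[a]$ with $a=\lceil\rho\rceil$. This properly colours all but at most $800\Delta^{3/2}\sqrt a$ copies of each edge. The remaining copies can be coloured greedily, with at most $800(\Delta+1)\Delta^{3/2}\sqrt a$ new colours.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DSV}]
It suffices to consider connected triangle-free graphs of maximum degree at most three. Dvo\v r\'ak, Lidick\'y and Postle~\cite{DLP} proved that, with two exceptions, all of these have fractional chromatic number at most $11/4$. By Theorem~\ref{thm:main}(1), the non-exceptional graphs satisfy $\chi_{5t}\le55t/4+O(\sqrt t)\le14t$ for all $t$ exceeding an absolute constant.

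The two exceptional graphs have fractional chromatic number at most $14/5$ by~\cite{DSV}, so there is $t_0$ such that both have a $(14t_0:5t_0)$-colouring. Take $t$ to be a large multiple of $t_0$.
\end{proof}

\section{The lower bounds}\label{sec:lower}
In this section we prove Theorem~\ref{thm:main}(2). We build a graph in which many cycles of length $91$ are tight for the fractional chromatic number. In a nearly optimal multicolouring, these cycles force many sets of colours to have almost equal pairwise intersections, which is impossible if the palette is too small. The particular lengths below are chosen only to leave enough room for the construction.

\subsection{The construction}

\begin{definition}[Frames]
A \emph{frame} is a subdivision of $K_4$ with a \emph{centre} $z$ and three \emph{corners} $w_1,w_2,w_3$. The centre is joined to each corner $w_p$ by a path of length $30$, called \emph{leg $p$}. Each pair of corners is joined by a path of length $31$, called a \emph{rim}. The vertex of a leg at distance $t$ from the centre is at \emph{position $t$}, and the edges of a leg are numbered starting from the centre.
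\end{definition}

Any two legs, together with the rim between them, form a cycle of length $91$.

Now fix $b$. Let $X$ be a graph as in Fact~\ref{fact:expander}, with $n\ge10b$, and properly colour its edges with $1,\dots,5$. Take disjoint frames $F_{i,u}$ for $i,u\in[n]$, and write $z_{i,u}$ for the centre of $F_{i,u}$. We obtain $G$ by adding the following.
\begin{itemize}
\item \emph{Rungs.} Consider $i\in[n]$ and an edge $uu'$ of $X$, with $u<u'$ and with colour $k$. For each $p\in[3]$, add an edge from position $16+2k$ on leg $p$ of $F_{i,u'}$ to position $17+2k$ on leg $p$ of $F_{i,u}$.
\item \emph{Links.} Consider $i<j$. Join the vertices at position $1$ on leg $1$ of $F_{i,j}$ and of $F_{j,i}$ by a new path of length $28$. Join the vertices at position $1$ on leg $2$ of these two frames by a new path of length $59$.
\end{itemize}
Each internal vertex of a leg receives at most one new edge, so $G$ has maximum degree three. For $i<j$, the links give two internally disjoint paths from $z_{i,j}$ to $z_{j,i}$, of lengths $30$ and $61$. We call them the \emph{short side} and the \emph{long side}.

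\begin{lemma}\label{lem:fractional}
We have $\chi_f(G)=91/45$. In particular, $G$ is triangle-free.
\end{lemma}

\begin{proof}
The lower bound holds because $G$ contains a cycle of length $91$. For the upper bound, we construct a random independent set $I$ which contains each centre with probability $45/91$, and for which each edge of a frame or a link is empty with probability $1/91$. The probabilities that the two ends of such an edge lie in $I$ then sum to $90/91$. Every vertex is joined to a centre by such edges, so it follows that every vertex lies in $I$ with probability $45/91$. We work on an atomless probability space.

\step{A single frame.}
We first define a random independent set $J$ in one frame. Its intersection with $\{z,w_1,w_2,w_3\}$ is chosen as follows. For each $p\in[3]$, it equals $\{w_p\}$ with probability $15/91$, and it equals the complement of $\{w_p\}$ with probability $15/91$. With the remaining probability $1/91$ it contains none of the four vertices. So $\Pr[z\in J]=45/91$. We extend $J$ to each leg and rim using Fact~\ref{fact:path}, choosing a uniformly random admissible edge to be empty if the path is frustrated.

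A leg can be frustrated in two ways, each with probability $15/91$ and with $15$ admissible edges. A rim has both ends in $J$ with probability $15/91$, and then it has $15$ admissible edges. It has neither end in $J$ with probability $16/91$, and then it has $16$ admissible edges. So every edge of the frame is empty with probability $1/91$.

\step{All the frames.}
Let $J_1,\dots,J_n$ be copies of $J$ which are mutually independent with probability $91/138$, and are all equal otherwise. To begin with, let $I$ agree with $J_i$ on every frame $F_{i,u}$. Rungs join consecutive positions on corresponding legs, so no rung has both ends in $I$.

Fix $i<j$, and write $z=z_{i,j}$ and $z'=z_{j,i}$. We have $\Pr[z\in I,z'\notin I]=\frac{91}{138}\cdot\frac{45}{91}\cdot\frac{46}{91}=\frac{15}{91}$, and hence
\begin{equation}\label{eq:joint}
\Pr[z\in I,z'\notin I]=\Pr[z\notin I,z'\in I]=\frac{15}{91}\,,\qquad\Pr[z,z'\in I]=\frac{30}{91}\,,\qquad\Pr[z,z'\notin I]=\frac{31}{91}\,.
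\end{equation}

\step{Preparing for the links.}
For $p\in\{1,2\}$, let $\mathcal E_p$ be the event that one of the edges numbered $1,3,\dots,15$ on leg $p$ of $F_{i,j}$ is empty. This event has probability $8/91$, and it implies $z\notin I$. Define $\mathcal E_p'$ in the same way for $F_{j,i}$. Choose four events
\[
\mathcal A_1\subseteq\mathcal E_1\cap\{z'\in I\},\qquad\mathcal A_1'\subseteq\mathcal E_1'\cap\{z\in I\},\qquad\mathcal A_2\subseteq\mathcal E_2\cap\{z'\notin I\},\qquad\mathcal A_2'\subseteq\mathcal E_2'\cap\{z\notin I\},
\]
each of probability exactly $1/91$, with $\mathcal A_2\cap\mathcal A_2'=\emptyset$. This is possible because each of the four intersections has probability at least $\frac{91}{138}\cdot\frac8{91}\cdot\frac{45}{91}>\frac2{91}$.

When $\mathcal E_p$ occurs, we move the empty edge on leg $p$ of $F_{i,j}$. It becomes the first edge if $\mathcal A_p$ occurs, and otherwise a uniformly random one of the edges numbered $3,5,\dots,15$. We do the same in $F_{j,i}$, using $\mathcal E_p'$ and $\mathcal A_p'$. This affects only positions $1,\dots,14$, so it does not interfere with the rungs or with other pairs $i<j$. Every edge of a frame is still empty with probability $1/91$.

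\step{The links.}
We now define $I$ on the short side (for $p=1$) and on the long side (for $p=2$), using Fact~\ref{fact:path}. If the side is frustrated, let its empty edge be the edge at $z$ when $\mathcal A_p$ occurs, and the edge at $z'$ when $\mathcal A_p'$ occurs. In all other frustrated cases, let it be a uniformly random admissible edge other than these two.

The events $\mathcal A_p$ and $\mathcal A_p'$ are disjoint, and each implies that the side is frustrated and that the edge in question is admissible. The edges at $z$ and $z'$ are empty precisely when $\mathcal A_p$ and $\mathcal A_p'$ occur, respectively, so this definition agrees with the one already made at position $1$ of each leg.

The short side has $15$ admissible edges in each of its two frustrated cases. The long side has $30$ admissible edges when $z,z'\in I$, and $31$ when $z,z'\notin I$. Comparing with \eqref{eq:joint}, we see that every edge of either side is empty with probability $1/91$, as required.
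\end{proof}

\subsection{Nearly optimal multicolourings}
Let $a=\chi_b(G)\le4b$, and let $g=a-91b/45\ge0$. Fix an $(a:b)$-colouring of $G$. Write $S(v)$ for the set of colours at a vertex $v$, and let $S_{i,u}=S(z_{i,u})$.

\begin{lemma}\label{lem:rigid}
The following hold.
\begin{enumerate}[(a)]
\item For all $i\in[n]$ and $uu'\in E(X)$, we have $|S_{i,u}\triangle S_{i,u'}|\le270g$.
\item For all $i\ne j$, we have $\bigl||S_{i,j}\cap S_{j,i}|-2b/3\bigr|\le30g$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a cycle of length $91$, each colour appears at most $45$ times, and the total number of appearances is $91b=45a-45g$. So all but at most $45g$ colours appear exactly $45$ times. The class of each such colour has exactly one empty edge on the cycle.

For (a), assume $u<u'$. The \emph{crossed leg} $p$ is the path of length $30$ which starts at $z_{i,u'}$, follows leg $p$ of $F_{i,u'}$, takes the rung corresponding to $uu'$, and continues to the corner $w_p$ of $F_{i,u}$. Each rim of $F_{i,u}$ forms a cycle of length $91$ with two legs of $F_{i,u}$, and another with the two corresponding crossed legs. All but at most $270g$ colours have exactly one empty edge on each of these six cycles.

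Fix such a colour. Let $d_p$ and $d_p'$ be its numbers of empty edges on leg $p$ of $F_{i,u}$ and on the crossed leg $p$. Then $d_p+d_{p'}=d_p'+d_{p'}'$ for all three pairs $p\ne p'$, which implies $d_1=d_1'$. So $z_{i,u}$ and $z_{i,u'}$ are joined to the same vertex by paths with the same length and the same number of empty edges. The colour therefore appears at both of these centres or at neither.

For (b), note that if $v$ and $v'$ have a common neighbour then $|S(v)\setminus S(v')|\le a-2b=b/45+g$. Applying this $15$ times along the short side gives $|S_{i,j}\setminus S_{j,i}|\le b/3+15g$, so $|S_{i,j}\cap S_{j,i}|\ge2b/3-15g$. Next, let $y$ be the neighbour of $z_{j,i}$ on the long side. Applying the same inequality $30$ times along that side gives
\[
|S_{i,j}\cap S_{j,i}|\le|S_{i,j}\setminus S(y)|\le2b/3+30g.\qedhere
\]
\end{proof}

\subsection{Deducing the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
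By Lemma~\ref{lem:fractional}, it suffices to show that $b=O(g^2)$.

\step{Choosing representatives.}
Fix $i\in[n]$. For each colour $c$, apply Fact~\ref{fact:expander} to the function $u\mapsto\mathbf 1[c\in S_{i,u}]$, and sum over $c$. By Lemma~\ref{lem:rigid}(a), the average of $|S_{i,u}\triangle S_{i,u'}|$ over all pairs $u,u'\in[n]$ is $O(g)$. So we may choose a set $T_i$ among the sets $S_{i,u'}$ such that the function $\varphi_i(u)=|S_{i,u}\triangle T_i|$ has mean $O(g)$.

Again by Lemma~\ref{lem:rigid}(a), this function changes by at most $270g$ along each edge of $X$. A second application of Fact~\ref{fact:expander} shows that its variance is $O(g^2)$. Therefore
\begin{equation}\label{eq:mean-square}
\sum_{u\in[n]}\varphi_i(u)^2=O(ng^2).
\end{equation}

\step{The rank bound.}
Let $M$ be the $n\times n$ matrix with entries $M_{ij}=|T_i\cap T_j|-2b/3$. For $i\ne j$, Lemma~\ref{lem:rigid}(b) gives $|M_{ij}|\le30g+\varphi_i(j)+\varphi_j(i)$. By \eqref{eq:mean-square}, it follows that
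\[
\sum_{i\ne j}M_{ij}^2=O(n^2g^2).
\]
On the other hand, $M$ is the Gram matrix of $n$ vectors in $\R^a$ minus a matrix of rank one, so its rank is at most $a+1\le5b$. Its diagonal entries all equal $b/3$. By Fact~\ref{fact:rank}, and since $n\ge10b$,
\[
\sum_{i\ne j}M_{ij}^2\ge\frac{(nb/3)^2}{5b}-\frac{nb^2}9\ge\frac{n^2b}{90}\,.
\]
Comparing the last two displays gives $b=O(g^2)$.
\end{proof}

\begin{proof}[Proof of the sharpness statement in Theorem~\ref{thm:hypergraph}]
Let $H$ be the hypergraph on the vertex set $E(G)$ which, for each vertex $v$ of $G$, has $b$ copies of the set of edges of $G$ incident to $v$. The edges of $H$ have size two or three, and after identifying repeated edges the line graph of $H$ is $G$. We have $\chi'_f(H)=91b/45$ and $\chi'(H)=\chi_b(G)\ge91b/45+c\sqrt b$, as required.
\end{proof}

\end{document}
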